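\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

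\title{A Note on Formality and the Hodge Star Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the differential graded algebra $\RHom^\bullet(E,E)$ is formal for every polystable sheaf $E$ on a complex projective K3 or abelian surface. Its Dolbeault model has an explicit quasi-isomorphic subalgebra, and the quotient of this subalgebra by the radical of the trace pairing is the Yoneda algebra. The only substantial input is the Hodge theorem for elliptic complexes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,H)$ be a polarized complex projective K3 surface. A moduli space of semistable sheaves on $X$ is smooth and symplectic along its stable locus \cite{Muk84}. Its other points represent polystable sheaves
\begin{equation}\label{decomp}
E=\bigoplus_{i=1}^m E_i^{\oplus n_i}
\end{equation}
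with more than one summand, and there it is usually singular. Here the $E_i$ are pairwise non-isomorphic stable sheaves with the same reduced Hilbert polynomial.

The deformations of $E$ are governed by the differential graded (DG) algebra $\RHom^\bullet(E,E)$. A DG algebra is called \emph{formal} if a chain of quasi-isomorphisms of DG algebras joins it to its cohomology algebra. When $\RHom^\bullet(E,E)$ is formal, the versal deformation space of $E$ is cut out in $\Ext^1(E,E)$ by the Yoneda square \cite{GM90}, and the singularity of the moduli space is modelled on a symplectic reduction. This motivates the following conjecture, which goes back to Kaledin and Lehn \cite{KL07}.

\begin{conjecture}\label{conj}
If $H$ is generic and $E$ is polystable, then $\RHom^\bullet(E,E)$ is formal.
\end{conjecture}

Kaledin and Lehn treated direct sums of copies of one ideal sheaf of points, using twistor families and Kaledin's theorem on formality in families \cite{Kal07}. Zhang extended their method and obtained the following.

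\begin{proposition}\cite[Proposition 1.3]{Zha12}\label{zhang}
Suppose that $H$ is generic, that $E$ has positive rank, and that some $\mu$-stable sheaf has the same Mukai vector as $E$. Then Conjecture \ref{conj} holds for $E$ if all the $E_i$ have rank at least $2$, or if all of them have rank $1$.
\end{proposition}

The whole conjecture is now known, in several ways. Budur and Zhang \cite{BZ19} reduce it to Zhang's work by means of Fourier--Mukai transforms and the uniqueness of DG enhancements. Bandiera, Manetti and Meazzini \cite{BMM21} prove formality of the underlying DG Lie algebra, by building an $L_\infty$ minimal model and then removing its higher brackets. Manetti \cite{Man26} deduces the associative statement from theirs through the invariant theory of matrices. Davison \cite[\S 4]{Dav21} proves a formality theorem for 2-Calabi--Yau categories, which rests on the existence of a minimal $A_\infty$ model that is both cyclic and strictly unital. For bundles with a projectively hyperholomorphic connection there is also a proof by Meazzini and Onorati \cite{MO22}.

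The purpose of this note is to give a direct proof of Proposition \ref{zhang}, in the following stronger form.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective surface with trivial canonical bundle, and let $E$ be a sheaf on $X$ which is polystable for some polarization. Then the DG algebra $\RHom^\bullet(E,E)$ is formal.
\end{theorem}

The proof consists in writing down two morphisms of DG algebras. Let $A$ be the Dolbeault model of $\RHom^\bullet(E,E)$. It contains a copy $S$ of $\End(E)$. For suitable metrics, let $C\subset A^1$ be the space of coclosed elements, and put
$$B=S\oplus C\oplus A^2\oplus A^3\oplus\cdots.$$
If $I\subset B$ is the radical of the trace pairing, we will see that
\begin{equation}\label{zigzag}
A\longleftarrow B\lra B/I
\end{equation}
are quasi-isomorphisms and that $B/I$ has zero differential. The point is that the Hodge star exchanges coclosed and closed elements of degree $1$, which forces $B/I$ to have the same dimension as $\Ext^\bullet(E,E)$. The argument uses no $A_\infty$ or $L_\infty$ structures and no obstruction theory. It does not deform $X$ or $E$, and it needs no Ricci-flat or Hermitian--Yang--Mills metric.

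The separate ingredients have appeared before. The Dolbeault model with its trace and the truncation to a subalgebra of the shape of $B$ are used in \cite[\S 5 and Lemma 4.1]{BMM21}. The compatibility of Hodge theory with the trace pairing is used to construct cyclic $A_\infty$ structures by Polishchuk \cite{Pol99} and by Chuang and Lazarev \cite[Example 2.9]{CL09}; we reprove the part that we need. Dividing by the radical is a device of Lambrechts and Stanley \cite{LS08}. Fiorenza, Kawai, L\^e and Schwachh\"ofer \cite[\S 3]{FKLS19} use diagrams like \eqref{zigzag} to find small models of simply connected commutative DG algebras. The principle that duality in low dimension forces formality goes back to Neisendorfer and Miller \cite{NM78}. What appears to be new is the observation that, for polystable sheaves, these ingredients already give the Yoneda algebra as a strict quotient of $B$.

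In section \ref{sec_crit} we prove an algebraic criterion for \eqref{zigzag} to establish formality. In section \ref{sec_dol} we set up the Dolbeault model and its star operator. Theorem \ref{main} is proved in section \ref{sec_proof}, and section \ref{sec_cx} records what the same proof gives for complexes.

\section{A Formality Criterion}\label{sec_crit}

Let $A$ be a unital DG algebra over $\C$. We write $Z^k\subset A^k$ for the cocycles and $h^k$ for the dimension of $H^k(A)$. By a \emph{trace} on $A$ we mean a linear map $\tau:A\to\C$ which vanishes outside degree $2$ and satisfies
$$\tau(da)=0,\qquad \tau(ab)=(-1)^{|a||b|}\tau(ba)$$
for homogeneous $a,b$. It defines the pairing $(a,b)=\tau(ab)$. The Leibniz rule gives $(da,b)=\pm(a,db)$, so the pairing descends to cohomology. The \emph{rank} of the pairing on a subspace $V\subset A^1$ is the codimension in $V$ of $\{v\in V\mid (v,V)=0\}$.

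\begin{proposition}\label{criterion}
Let $A$ be a DG algebra with a trace. Assume that $H^\bullet(A)$ is finite dimensional, that it vanishes in negative degrees, and that the pairing on it is non-degenerate. Assume further that there are
\begin{enumerate}[(i)]
\item a unital subalgebra $S\subset Z^0$ which maps isomorphically to $H^0(A)$;
\item a subspace $C\subset A^1$ with $A^1=dA^0\oplus C$, $SC\subset C$ and $CS\subset C$;
\end{enumerate}
and that
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item the pairing on $C$ has rank at most $h^1$.
\end{enumerate}
Then $A$ is formal.
\end{proposition}

\begin{proof}
By (i) and (ii), $B=S\oplus C\oplus A^{\geq 2}$ is a DG subalgebra of $A$. We have $H^0(B)=S$, $H^1(B)=C\cap Z^1\cong Z^1/dA^0$ and $dC=dA^1$. Since $A$ has no cohomology in negative degrees, the inclusion $B\subset A$ is a quasi-isomorphism.

Let $I=\{x\in B\mid (x,B)=0\}$. This is a graded two-sided ideal of $B$, because $(xb,b')=(x,bb')$ and $(bx,b')=\pm(x,b'b)$. Moreover $dB\subset I$. Indeed, for homogeneous $b,b'\in B$, the number $(db,b')=\pm(b,db')$ vanishes unless $|b|+|b'|=1$; and in that case one of $b,b'$ lies in $S$ and is closed, so it vanishes as well. Hence the projection $B\to Q=B/I$ is a morphism of DG algebras, where $Q$ has zero differential.

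The induced map $H^\bullet(B)\to Q$ is injective, since a cocycle in $I$ pairs to zero with all of $H^\bullet(B)=H^\bullet(A)$ and so has trivial class. On the other hand, $Q$ is concentrated in degrees $0,1,2$. Here $Q^0$ is a quotient of $S$, the dimension of $Q^1$ is the rank of the pairing on $C$, and $Q^2$ embeds in the dual of $S$. Therefore
$$\dim Q^0\leq h^0,\qquad \dim Q^1\leq h^1,\qquad \dim Q^2\leq h^0=h^2.$$
It follows that $H^\bullet(B)\to Q$ is an isomorphism.
\end{proof}

\section{The Dolbeault Algebra}\label{sec_dol}

From now on $X$ is a smooth complex projective surface with a nowhere vanishing holomorphic $2$-form $\sigma$. Let $(P,\delta)$ be a bounded complex of vector bundles on $X$. Consider the smooth bundle of graded algebras
$$\cA=\Lambda^{0,\bullet}\otimes\cEnd^\bullet(P),\qquad
(\alpha\otimes u)(\alpha'\otimes u')=(-1)^{|u||\alpha'|}(\alpha\wedge\alpha')\otimes uu',$$
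graded by total degree. Its smooth global sections form a DG algebra $A$ with differential $d=\dbar+[\delta,-]$, where the bracket is the graded commutator. This is the standard Dolbeault model of $\RHom^\bullet(P,P)$; see \cite[\S 5]{BMM21}. In particular $H^k(A)=\Ext^k(P,P)$.

The supertrace of an endomorphism $u$ of degree $0$ is $\sum_j(-1)^j\tr(u|_{P^j})$, and it is zero on endomorphisms of other degrees. It extends to a map $\str:\cA\to\Lambda^{0,\bullet}$ which kills graded commutators. Hence $\str(da)=\dbar\str(a)$, and by Stokes' theorem
$$\tau(a)=\int_X\sigma\wedge\str(a),\qquad a\in A^2,$$
is a trace on $A$.

Next we choose metrics. Take any Hermitian metric on $\Lambda^{0,1}$, and multiply it by a positive function so that $\overline{\sigma}\in\Lambda^{0,2}$ has length $1$ at every point. Take any Hermitian metrics on the bundles $P^j$, declare different $P^j$ orthogonal, and give $\cEnd^\bullet(P)$ the metric $\tr(uv^\dagger)$, where $\dagger$ is the adjoint. We obtain a metric $\langle\ ,\ \rangle_x$ on each fiber $\cA_x$, linear in the first variable. Integrating against the volume form $\sigma\wedge\overline{\sigma}$ gives an inner product $\langle\ ,\ \rangle$ on $A$. Put
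$$C^k=\{b\in A^k\mid \langle da,b\rangle=0\text{ for all }a\in A^{k-1}\}.$$

The operator $[\delta,-]$ has order zero. So the symbol of $d$ at a real covector $\xi\neq0$ is, up to a constant, exterior multiplication by $\xi^{0,1}\neq 0$, and the symbol complex is exact. Thus $(A,d)$ is an elliptic complex, and we may apply the Hodge theorem in the following form.

\begin{theorem}\cite[Chapter IV, Theorem 5.2]{Wel08}\label{hodge}
Let $(A,d)$ be an elliptic complex of smooth sections of Hermitian vector bundles on a compact manifold with a volume form. Then its cohomology is finite dimensional, and $A^k$ is the direct sum of $dA^{k-1}$ and its orthogonal complement in $A^k$. \qed
\end{theorem}

In our notation, $A^k=dA^{k-1}\oplus C^k$. The following lemma relates the inner product to the trace pairing.

\begin{lemma}\label{star}
There are antilinear bijections $\star:A^k\to A^{2-k}$ such that
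$$(a,\star b)=\langle a,b\rangle\quad\text{and}\quad \star\star b=(-1)^kb\qquad\text{for all }a,b\in A^k.$$
Moreover, $b\in C^k$ if and only if $\star b\in Z^{2-k}$.
\end{lemma}

\begin{proof}
Fix $x\in X$, and define $\beta:\cA^k_x\times\cA^{2-k}_x\to\C$ by $\str(ab)=\beta(a,b)\,\overline{\sigma}$. Then $\beta(b,a)=(-1)^k\beta(a,b)$. By our normalization, $\Lambda^{0,1}_x$ has an orthonormal basis $\theta_1,\theta_2$ with $\theta_1\wedge\theta_2=\overline{\sigma}$. Let $e_{rs}$ be the matrix units for a homogeneous orthonormal basis of $P_x$. The elements
$$e=\theta_J\otimes e_{rs},\qquad J\subset\{1,2\},$$
form an orthonormal basis of $\cA_x$. Each such $e$ pairs non-trivially under $\beta$ with exactly one basis element, namely $e'=\theta_{\{1,2\}\setminus J}\otimes e_{sr}$, and $\varepsilon=\beta(e,e')$ is $\pm1$.

So $\beta$ is non-degenerate, and the equation $\beta(a,\star b)=\langle a,b\rangle_x$ defines a smooth antilinear bundle map $\star:\cA^k\to\cA^{2-k}$. For $e$ of degree $k$ we have $\star e=\varepsilon e'$ and $\star e'=(-1)^k\varepsilon e$, whence $\star\star e=(-1)^ke$. Integration over $X$ gives $(a,\star b)=\langle a,b\rangle$.

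For the last statement, let $b\in A^k$ and write $d\star b=\star c$ with $c\in A^{k-1}$. For every $a\in A^{k-1}$ we have
$$\langle da,b\rangle=(da,\star b)=\pm(a,d\star b)=\pm\langle a,c\rangle.$$
This vanishes for all $a$ exactly when $c=0$.
\end{proof}

\begin{corollary}\label{rank}
The pairing on $H^\bullet(A)$ is non-degenerate, and the pairing on $C^1$ has rank at most $h^1$.
\end{corollary}

\begin{proof}
By Theorem \ref{hodge}, a non-zero class is represented by a non-zero cocycle $z\in C^k$. Then $\star z$ is a cocycle and $(z,\star z)=\langle z,z\rangle\neq0$. This proves the first claim, which is Serre duality.

For $a,b\in A^1$ we compute
$$(\star a,\star b)=\langle\star a,b\rangle=\overline{\langle b,\star a\rangle}
=\overline{(b,\star\star a)}=-\overline{(b,a)}=\overline{(a,b)}.$$
Since $\star$ is an antilinear bijection from $C^1$ to $Z^1$, the pairing has the same rank on these two spaces. On $Z^1$ it factors through $H^1(A)$, so this rank is at most $h^1$.
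\end{proof}

\section{Case of Polystable Sheaves}\label{sec_proof}

So far the complex $P$ has been arbitrary. Polystability is needed only to find the subalgebra $S$ and to make it preserve $C^1$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $E$ as in \eqref{decomp}. By stability, $\End(E_i)=\C$ and $\Hom(E_i,E_j)=0$ for $i\neq j$ \cite[Proposition 1.2.7, Corollary 1.2.8]{HL10}. Choose a finite locally free resolution $P_i$ of each $E_i$, and Hermitian metrics on its terms. Apply section \ref{sec_dol} to the orthogonal direct sum
$$P=\bigoplus_{i=1}^m P_i\otimes\C^{n_i},$$
where $\C^{n_i}$ has its standard metric. Then $A$ represents $\RHom^\bullet(E,E)$. Its cohomology $\Ext^\bullet(E,E)$ is finite dimensional and vanishes in negative degrees, and the pairing on it is non-degenerate by Corollary \ref{rank}. We check the three conditions of Proposition \ref{criterion} for
$$S=\prod_{i=1}^m\Mat_{n_i}(\C)\qquad\text{and}\qquad C=C^1.$$

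The algebra $S$ acts on $P$ through the factors $\C^{n_i}$, by holomorphic chain maps. This embeds $S$ in $Z^0$, and the induced map to $H^0(A)=\End(E)$ is an isomorphism. So (i) holds.

Theorem \ref{hodge} gives $A^1=dA^0\oplus C$. The adjoint $s^\dagger$ of an element $s\in S$ is its conjugate transpose, which again lies in $S$ and is therefore closed. Hence for $c\in C$ and $a\in A^0$ we have
\begin{align*}
\langle da,sc\rangle&=\langle s^\dagger\, da,c\rangle=\langle d(s^\dagger a),c\rangle=0,\\
\langle da,cs\rangle&=\langle (da)\,s^\dagger,c\rangle=\langle d(as^\dagger),c\rangle=0.
\end{align*}
So $sc$ and $cs$ lie in $C$, and (ii) holds. Finally, (iii) is the second claim of Corollary \ref{rank}. Therefore $A$ is formal.
\end{proof}

The ranks of the $E_i$ and the genericity of the polarization played no role. So the proof covers both cases of Proposition \ref{zhang}, as well as the mixed case left open in \cite[\S 5]{Zha12}. Note also that $\Aut(E)$ is the group of units of $S\subset B$. Conjugation by it preserves $B$ and $I$, so both maps in \eqref{zigzag} are $\Aut(E)$-equivariant.

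\section{Case of Complexes}\label{sec_cx}

The same argument recovers the formality of $\Sigma$-collections of complexes on $X$, which is due to Davison \cite{Dav21}.

\begin{proposition}
Let $X$ be as in Theorem \ref{main}, and let $E=\bigoplus_iE_i^{\oplus n_i}$ be an object of the bounded derived category of coherent sheaves on $X$. Suppose that $\End(E_i)=\C$, that $\Hom(E_i,E_j)=0$ for $i\neq j$, and that $\Ext^k(E,E)=0$ for $k<0$. Then $\RHom^\bullet(E,E)$ is formal.
\end{proposition}

\begin{proof}
Represent each $E_i$ by a bounded complex of vector bundles $P_i$. The three hypotheses are the only properties of $E$ used in section \ref{sec_proof}, so the proof given there applies unchanged.
\end{proof}

In particular this applies to objects which are polystable for a Bridgeland stability condition on $X$, whether or not the stability condition is generic.

\end{document}
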